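\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\id}{\mathrm{id}}

\swapnumbers \numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{conj}[equation]{Lusztig's Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title[A short proof of a conjecture of Lusztig]
{A short proof of a conjecture of Lusztig on involutions in Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The twisted involutions of a Coxeter group index a basis $\{a_w\}$ of a Hecke algebra module $M$ introduced by Lusztig and Vogan. Lusztig conjectured that $M$ is isomorphic to the module generated by $X_\emptyset=\sum_{x^\ast=x}u^{-\ell(x)}T_x$. This was proved by Hu and Zhang for symmetric groups with $\ast=\id$, and then by Lusztig in general. We give a short proof, valid for all Coxeter groups and all $\ast$. A single induction on length determines a leading term of $T_xa_1$, and the isomorphism is then written down explicitly.
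\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system, with length function $\ell$ and Bruhat order $\le$. Fix an automorphism $w\mapsto w^\ast$ of $W$ such that $S^\ast=S$ and $\ast^2=\id$.

\begin{dfn}
A \emph{twisted involution} is an element $w\in W$ with $w^\ast=w^{-1}$. We write $I_\ast$ for the set of these elements.
\end{dfn}

Put $\A:=\Z[u,u^{-1}]$, where $u$ is an indeterminate. The Iwahori--Hecke algebra $\HH_\A$ has an $\A$-basis $\{T_x\}_{x\in W}$, and its multiplication is determined by
$$
T_xT_y=T_{xy}\ \text{ if }\ell(xy)=\ell(x)+\ell(y),\qquad
T_s^2=(u^2-1)T_s+u^2\ \text{ if }s\in S.
$$
Let $M_\A$ be a free $\A$-module on symbols $a_w$, $w\in I_\ast$.

\begin{thm}[\cite{LV}, {\cite[Theorem 0.1]{Lu1}}]\label{LVaction}
The following rules, in which $s\in S$ and $w\in I_\ast$, make $M_\A$ an $\HH_\A$-module:
\begin{align*}
\text{\rm(i)}\quad &T_sa_w=ua_w+(u+1)a_{sw} &&\text{if } sw=ws^\ast>w;\\
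\text{\rm(ii)}\quad &T_sa_w=(u^2-u-1)a_w+(u^2-u)a_{sw} &&\text{if } sw=ws^\ast<w;\\
\text{\rm(iii)}\quad &T_sa_w=a_{sws^\ast} &&\text{if } sw\ne ws^\ast>w;\\
\text{\rm(iv)}\quad &T_sa_w=(u^2-1)a_w+u^2a_{sws^\ast} &&\text{if } sw\ne ws^\ast<w.
\end{align*}
\end{thm}

We work over $K:=\Q(u)$, and write $\HH:=K\otimes_\A\HH_\A$ and $M:=K\otimes_\A M_\A$. Let $\widehat\HH$ be the space of all formal sums $\sum_{x\in W}c_xT_x$ with $c_x\in K$. Termwise multiplication makes it a left $\HH$-module. It equals $\HH$ when $W$ is finite.

\begin{dfn}[\cite{Lu2}]
Let $X_\emptyset:=\sum_{x\in W,\;x^\ast=x}u^{-\ell(x)}T_x\in\widehat\HH$.
\end{dfn}

\begin{conj}[{\cite[3.4(a)]{Lu2}}]\label{LC}
Exactly one isomorphism of $\HH$-modules $\eta\colon M\to\HH X_\emptyset$ satisfies $\eta(a_1)=X_\emptyset$.
\end{conj}

Hu and Zhang \cite{HZ} settled the case where $W$ is the symmetric group $\Sym_n$ and $\ast=\id$. They constructed $\eta$ from an analogue of Matsumoto's theorem for involutions, and proved injectivity by a dimension count using seminormal bases and the Robinson--Schensted correspondence.

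Lusztig then proved the conjecture in general \cite[Theorem 0.2(a)]{Lu4}. His proof is the shortest earlier one that we know, and the closest to ours. It rests on the identity
\begin{equation}\label{coefficient}
f(T_xa_1)=\delta_{x,x^\ast}\,u^{\ell(x)}\qquad(x\in W),
\end{equation}
where $f\colon M\to K$ takes the coefficient of $a_1$. This identity is imported from \cite[Proposition 1.8]{Lu3}, where it is described as the most complicated part of the argument. It is obtained there by comparing $T_xa_1$ with $T_xT_{(x^\ast)^{-1}}$, using positivity in the Hecke algebra and, when $\ast\ne\id$, computations for dihedral subgroups. For Weyl groups there is a second proof by counting points on flag varieties. Given \eqref{coefficient}, Lusztig constructs $\eta$ by twisting the coefficients of $T_xa_1$ by $u\mapsto-u^{-1}$ and by a sign function on $I_\ast$, and matching two systems of eight recurrences. He deduces injectivity from an analysis of the specialisation $u=0$. Building on this, Hu and Sun \cite{HS} extended the result to any field and any value $u\ne0,\pm1$.

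Here we give a simpler proof of Conjecture \ref{LC}, for all $(W,S,\ast)$, which includes a proof of \eqref{coefficient}. The main point is to prove more than \eqref{coefficient}: we determine $T_xa_1$ modulo those $a_w$ for which $\ell(wx^\ast)<\ell(x)$. This stronger statement passes directly from $x$ to $sx$. The isomorphism is then
\begin{equation}\label{eta}
\eta(m):=\sum_{x\in W}u^{-2\ell(x)}f(T_{x^{-1}}m)\,T_x\qquad(m\in M).
\end{equation}
With this formula, linearity over $\HH$ is just the quadratic relation, and injectivity comes from the nonvanishing of the off-diagonal entries of two $2\times2$ matrices. Apart from Theorem \ref{LVaction}, which is needed to state the conjecture, we quote only two textbook facts about the length function.

Several ingredients are due to others. The use of \eqref{coefficient}, the coefficients $f(T_xa_w)$, and the idea of restricting the support of $T_xa_1$ are Lusztig's; see \cite[1.7]{Lu4} and \cite[1.2, 1.7]{Lu3}. A different triangularity property of $T_xa_1$, for specially chosen $x$, appears in \cite[\S2]{HS}. Formula \eqref{eta} is the usual way of turning a linear form on a module over a symmetric algebra into a homomorphism to the algebra. We have not found Proposition \ref{leading} in the literature.

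Section 2 computes the leading term of $T_xa_1$ and deduces \eqref{coefficient}. Section 3 shows that \eqref{eta} is the required isomorphism.

\section{The leading term of $T_xa_1$}

We begin with two standard properties of the length function.

\begin{lem}\label{length}
Let $s\in S$.
\begin{enumerate}
\item[(a)] If $w,x\in W$ satisfy $ws<w$ and $sx>x$, then $\ell(wsx)<\ell(wx)$.
\item[(b)] If $w\in I_\ast$, then $\ell(sw)=\ell(ws^\ast)$. If also $sw\ne ws^\ast$, then $\ell(sws^\ast)$ equals $\ell(w)+2$ when $ws^\ast>w$, and $\ell(w)-2$ when $ws^\ast<w$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $y\in W$ and a positive root $\beta$, we have $\ell(ys_\beta)<\ell(y)$ if and only if $y(\beta)$ is negative \cite[\S5.7]{Hum}. Hence $\beta:=x^{-1}(\alpha_s)$ is positive and $wx(\beta)=w(\alpha_s)$ is negative. Now use $wsx=wxs_\beta$.

(b) The first claim holds because $ws^\ast$ is the inverse of $(sw)^\ast$. For $t\in S$, the equalities $\ell(swt)=\ell(w)$ and $\ell(sw)=\ell(wt)$ together force $sw=wt$ \cite[\S7.2]{Hum}. So $sw\ne ws^\ast$ implies $\ell(sws^\ast)\ne\ell(w)$, and the second claim follows.
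\end{proof}

\begin{dfn}
For $x\in W$, put $\tilde x:=x(x^\ast)^{-1}$; this is a twisted involution of even length. Let $N_x\subseteq M$ be the span of the $a_w$ with $\ell(wx^\ast)<\ell(x)$.
\end{dfn}

\begin{prop}\label{leading}
For every $x\in W$,
$$
T_xa_1\equiv u^{\ell(x)-\ell(\tilde x)/2}\,a_{\tilde x}\pmod{N_x}.
$$
\end{prop}

\begin{proof}
This is clear for $x=1$. We assume it for $x$ and prove it for $sx$, where $s\in S$ and $sx>x$.

For $w\in I_\ast$ define $r_w\in M$ by
\begin{equation}\label{split}
T_sa_w=u^{1+(\ell(w)-\ell(sws^\ast))/2}\,a_{sws^\ast}+r_w .
\end{equation}
By Lemma \ref{length}(b), the exponent is $1,1,0,2$ in cases (i)--(iv) of Theorem \ref{LVaction}. In these four cases $r_w$ is, respectively,
$$
(u+1)a_{ws^\ast},\qquad (u^2-2u-1)a_w+(u^2-u)a_{ws^\ast},\qquad 0,\qquad (u^2-1)a_w .
$$
So if $a_z$ occurs in $r_w$, then either $z=ws^\ast$, or $z=w$ and $ws^\ast<w$. In the first case $z(sx)^\ast=wx^\ast$. In the second, $\ell(ws^\ast x^\ast)<\ell(wx^\ast)$ by Lemma \ref{length}(a), since $s^\ast x^\ast>x^\ast$. Thus
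\begin{equation}\label{error}
\ell\bigl(z(sx)^\ast\bigr)\le\ell(wx^\ast)\quad\text{whenever $a_z$ occurs in $r_w$.}
\end{equation}
For the remaining term of \eqref{split} we have
\begin{equation}\label{main}
\ell\bigl(sws^\ast(sx)^\ast\bigr)=\ell(swx^\ast)\le\ell(wx^\ast)+1 .
\end{equation}

Since $\ell(sx)=\ell(x)+1$, the bounds \eqref{error} and \eqref{main} give $T_sN_x\subseteq N_{sx}$. For $w=\tilde x$ we have $wx^\ast=x$, so \eqref{error} gives $r_{\tilde x}\in N_{sx}$. Finally $s\tilde xs^\ast=\widetilde{sx}$. Applying $T_s$ to the congruence for $x$ therefore yields
$$
T_{sx}a_1\equiv u^{\ell(x)-\ell(\tilde x)/2}\,T_sa_{\tilde x}
\equiv u^{\ell(sx)-\ell(\widetilde{sx})/2}\,a_{\widetilde{sx}}\pmod{N_{sx}}. \qedhere
$$
\end{proof}

When $\ast=\id$, the proposition says that $T_xa_1$ is $u^{\ell(x)}a_1$ plus a combination of the $a_w$ with $\ell(wx)<\ell(x)$.

\begin{cor}\label{coefcor}
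Identity \eqref{coefficient} holds.
\end{cor}

\begin{proof}
As $\ell(x^\ast)=\ell(x)$, the vector $a_1$ is not among the basis vectors spanning $N_x$. So $f(N_x)=0$. Moreover $\tilde x=1$ exactly when $x=x^\ast$. Now apply $f$ to the congruence in Proposition \ref{leading}.
\end{proof}

\section{Proof of Lusztig's Conjecture \ref{LC}}

From now on $\eta\colon M\to\widehat\HH$ is the $K$-linear map defined by \eqref{eta}.

\begin{lem}\label{linear}
The map $\eta$ is a homomorphism of $\HH$-modules, and $\eta(a_1)=X_\emptyset$.
\end{lem}

\begin{proof}
The equality $\eta(a_1)=X_\emptyset$ follows from Corollary \ref{coefcor}, applied to $x^{-1}$.

Fix $s\in S$ and $m\in M$, and divide $W$ into pairs $\{x,sx\}$ with $x<sx$. For one such pair put $p:=f(T_{x^{-1}}m)$ and $q:=f(T_{x^{-1}}T_sm)$. The pair contributes
$$
u^{-2\ell(x)}\,(p+u^{-2}qT_s)\,T_x
$$
to $\eta(m)$. By the quadratic relation, replacing $m$ by $T_sm$ replaces $(p,q)$ by $\bigl(q,\,u^2p+(u^2-1)q\bigr)$. By the same relation,
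$$
T_s(p+u^{-2}qT_s)=q+u^{-2}\bigl(u^2p+(u^2-1)q\bigr)T_s .
$$
Summing over the pairs gives $T_s\eta(m)=\eta(T_sm)$.
\end{proof}

\begin{lem}\label{cyclic}
{\rm(a)} The module $M$ is generated by $a_1$.

{\rm(b)} If $N$ is a submodule of $M$ with $f(N)=0$, then $N=0$.
\end{lem}

\begin{proof}
For $s\in S$ and $w\in I_\ast$, let $s\ltimes w$ be $sw$ if $sw=ws^\ast$, and $sws^\ast$ otherwise. Then $s\ltimes(s\ltimes w)=w$, and $T_s$ acts on $M$ block-diagonally, with one block for each pair $\{w,s\ltimes w\}$.

Given $w\ne1$ in $I_\ast$, choose $s\in S$ with $sw<w$ and put $y:=s\ltimes w$. By Lemma \ref{length}(b), $\ell(y)<\ell(w)$. The block of $T_s$ in the basis $(a_y,a_w)$ is
$$
\begin{pmatrix}u&u^2-u\\ u+1&u^2-u-1\end{pmatrix}
\qquad\text{or}\qquad
\begin{pmatrix}0&u^2\\ 1&u^2-1\end{pmatrix}.
$$

(a) The lower left entry is nonzero, so $a_w\in\HH a_y$. Induction on $\ell(w)$ gives $a_w\in\HH a_1$.

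(b) We show by induction on $\ell(w)$ that the coefficient of $a_w$ is zero in every $m\in N$. For $w=1$ this is the hypothesis. For $w\ne1$, the coefficient of $a_y$ is zero in both $m$ and $T_sm$, by induction. The upper right entry is nonzero, so the coefficient of $a_w$ in $m$ is zero too.
\end{proof}

\begin{thm}\label{mainthm}
Conjecture \ref{LC} holds for every $(W,S,\ast)$, and in particular for $W=\Sym_n$ and $\ast=\id$. The isomorphism is given by \eqref{eta}.
\end{thm}

\begin{proof}
By Lemma \ref{linear}, $\eta$ is a homomorphism sending $a_1$ to $X_\emptyset$. By Lemma \ref{cyclic}(a), it is the only such homomorphism, and its image is $\HH X_\emptyset$. The coefficient of $T_1$ in $\eta(m)$ is $f(m)$. Hence $f$ vanishes on the submodule $\ker\eta$, and $\ker\eta=0$ by Lemma \ref{cyclic}(b).
\end{proof}

\begin{rem}
The only property of $K$ that was used is that $u$, $u+1$ and $u-1$ are invertible in it. So the proof applies unchanged to any field $K$ and any $u\in K\setminus\{0,1,-1\}$. This recovers the isomorphism over arbitrary fields obtained in \cite{HS}.
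\end{rem}

\end{document}
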